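\documentclass[12pt]{amsart}

\newtheorem{pr}{Proposition}[section]
\newtheorem{co}[pr]{Corollary}
\newtheorem{te}[pr]{Theorem}
\newtheorem{lm}[pr]{Lemma}

\numberwithin{equation}{section}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title{Integrals and the diagram of a Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of a theorem of Andruskiewitsch and
D\u asc\u alescu: if the coradical of a Hopf algebra $H$ is a Hopf subalgebra,
then the existence of a non-zero integral on $H$, the same property for
$\gr H$, the finite dimensionality of the diagram $R$, and the finiteness of
the coradical filtration are all equivalent. The main point is that a non-zero
integral defines an operator of finite rank on $H$ which induces the identity
on $R$. No structure theory of co-Frobenius Hopf algebras is used.
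\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

A \emph{left integral} on a Hopf algebra $H$ over a field $k$ is a linear map
$\lambda:H\to k$ such that
\begin{equation}\label{integral}
\sum h_1\lambda(h_2)=\lambda(h)1\qquad\text{for all }h\in H.
\end{equation}
In other words, $\lambda$ is a morphism of left comodules from $H$ to the
trivial comodule. One calls $H$ \emph{co-Frobenius} when it has a non-zero left
integral.

\medbreak
Let $H_0\subseteq H_1\subseteq\cdots$ be the coradical filtration of $H$, and
suppose that $H_0$ is a Hopf subalgebra. Then
$\gr H=\bigoplus_{n\ge0}H_n/H_{n-1}$, where $H_{-1}=0$, is a graded Hopf
algebra. Let $\pi:\gr H\to H_0$ be the projection onto degree zero. The
\emph{diagram} of $H$, introduced in \cite{as}, is
\begin{equation}\label{diagram}
R=\{x\in\gr H:\ (\id\otimes\pi)\Delta(x)=x\otimes1\}.
\end{equation}
The purpose of this note is to give a simpler proof of the main result of
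\cite{ad}.

\begin{te}[Andruskiewitsch--D\u asc\u alescu]\label{main}
For a Hopf algebra $H$ whose coradical is a Hopf subalgebra, the following
conditions are equivalent.
\begin{enumerate}
\item $H$ is co-Frobenius.
\item $\gr H$ is co-Frobenius.
\item The diagram $R$ has finite dimension.
\item $H=H_n$ for some $n\ge0$.
\end{enumerate}
\end{te}

The earlier proofs known to us rest on the structure theory of co-Frobenius
Hopf algebras. Above all, they use the theorem of Lin \cite{lin} that $H$ is
co-Frobenius exactly when the injective envelopes $E(X)$ of its simple
comodules $X$ are finite dimensional. Radford \cite{rad} obtained
$(1)\Rightarrow(4)$ from the equality $H=H_0E(k)$. In \cite{ad}, the
equivalence of (1), (2) and (3) comes from comparing injective envelopes over
$H$ and over $\gr H$, and computing the latter in the biproduct $R\#H_0$. The
implication $(4)\Rightarrow(1)$ is derived there from Sweedler's theorem on the
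rational part of $H^*$ \cite{sw}, and a second time from the theory of
integrals in braided Hopf algebras.

\medbreak
Andruskiewitsch and Cuadra \cite[Theorem 2.5]{ac} extended the theorem to the
standard filtration. Their proof avoids the comparison of injective envelopes,
but it uses Radford's equality and Lin's theorem, and it reaches the diagram by
the same computation in the biproduct. Later Andruskiewitsch, Cuadra and
Etingof \cite{ace} showed that $(1)\Leftrightarrow(4)$ holds with no hypothesis
on $H_0$, by bounding the lengths of the injective envelopes. That result does
not concern the diagram, and we neither use it nor reprove it.

\medbreak
Our proof goes directly from the integral to the diagram. If $\lambda(t)=1$,
we consider the operator
\[
\Phi(a)=\sum a_1\lambda(ta_2)=\sum S(t_1)\lambda(t_2a).
\]
By the first expression, $\Phi$ induces the identity on $R$. By the second,
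$\Phi$ has finite rank. This gives $(1)\Rightarrow(3)$. The implications
$(3)\Rightarrow(4)\Rightarrow(1)$ follow from the existence of a non-zero
coinvariant in a non-zero Hopf module, and (2) is obtained by applying the same
argument to $\gr H$. Injective envelopes, rational modules, biproducts, and the
uniqueness of integrals do not appear, nor does the bijectivity of the
antipode.

\medbreak
The equality of the two expressions for $\Phi$ is classical. Identities of this
kind underlie \cite{larsw, sw}, and this one is often called the strong
invariance of the integral; see \cite{vd}. The idea of looking at the top layer
of the filtration to prove $(4)\Rightarrow(1)$ is taken from \cite{ad}, and the
treatment of (2) follows the pattern of \cite{ac}. What we have not found in
the literature is the use of $\Phi$ to bound the diagram (Lemma \ref{rank}).
The proof of Theorem \ref{main} occupies Sections \ref{layers} and
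\ref{proof}; two by-products are given in Section \ref{appl}.

\medbreak
The field $k$ is arbitrary. The antipode is denoted by $S$, and we use
Sweedler's notation. A \emph{Hopf filtration} of a Hopf algebra $A$ is a chain
of subspaces $0=A_{-1}\subseteq A_0\subseteq A_1\subseteq\cdots$ with union
$A$, such that $1\in A_0$ and
\[
A_iA_j\subseteq A_{i+j},\qquad
\Delta(A_n)\subseteq\sum_{i=0}^nA_i\otimes A_{n-i},\qquad
S(A_n)\subseteq A_n.
\]
It is \emph{finite} if $A=A_n$ for some $n$. The proof of Theorem \ref{main}
uses two textbook facts. First, the coradical filtration is a Hopf filtration
when the coradical is a Hopf subalgebra \cite[Lemma 5.2.8]{mo}; this is already
needed to state the theorem. Second, every comodule over a cosemisimple
coalgebra, such as a coradical, is completely reducible \cite[\S2.4]{mo}.

\section{The layers of a Hopf filtration}\label{layers}

Let $A$ be a Hopf algebra with a Hopf filtration. Write $K=A_0$, which is a
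Hopf subalgebra, and $A(n)=A_n/A_{n-1}$. Define
$R\subseteq\gr A=\bigoplus_nA(n)$ as in \eqref{diagram}.

Each $A_n$ is a subcoalgebra, so $\Delta$ induces a right coaction $\rho$ of
$A$ on $A(n)$. It takes values in $A(n)\otimes K$, because
$\Delta(A_n)\subseteq A_n\otimes K+A_{n-1}\otimes A$. Right multiplication by
$K$ also descends to $A(n)$, and $\rho(mx)=\rho(m)\Delta(x)$ for $m\in A(n)$,
$x\in K$. Thus $A(n)$ is a right Hopf module over $K$. In the same way it is a
left Hopf module over $K$.

By the definition of the comultiplication of $\gr A$, the map
$(\id\otimes\pi)\Delta$ restricts to $\rho$ on $A(n)$. Hence
$R=\bigoplus_nR(n)$, where $R(n)$ is the space of right coinvariants of $A(n)$.
Explicitly, the class of $a\in A_n$ belongs to $R(n)$ if and only if
\begin{equation}\label{coinv}
\Delta(a)-a\otimes1\in A_{n-1}\otimes A.
\end{equation}

\begin{lm}\label{rank}
If $A$ is co-Frobenius, then $R$ is finite dimensional.
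\end{lm}

\begin{proof}
Choose a left integral $\lambda$ and $t\in A$ with $\lambda(t)=1$. Define
$\Phi:A\to A$ by $\Phi(a)=\sum S(t_1)\lambda(t_2a)$. Its image $V$ is finite
dimensional, since it lies in the span of the finitely many elements $S(t_1)$.
Applying \eqref{integral} to $t_2a$, we get
\[
\Phi(a)=\sum S(t_1)\,t_2a_1\,\lambda(t_3a_2)=\sum a_1\lambda(ta_2).
\]
So if $a\in A_n$ satisfies \eqref{coinv}, then
$\Phi(a)\equiv a\lambda(t)=a$ modulo $A_{n-1}$. Every element of $R(n)$
therefore has a representative in $V\cap A_n$, whence
\begin{equation}\label{bound}
\dim R(n)\le\dim(V\cap A_n)-\dim(V\cap A_{n-1}).
\end{equation}
Summing over $n$ gives $\dim R\le\dim V$.
\end{proof}

The next lemma is the first step of the fundamental theorem of Hopf modules
\cite{larsw}. We include its proof.

\begin{lm}\label{nonzero}
A non-zero right (respectively left) Hopf module $M$ over $K$ contains a
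non-zero right (respectively left) coinvariant.
\end{lm}

\begin{proof}
In the right case, put $P(m)=\sum m_0S(m_1)$. Then
\[
\rho(P(m))=\sum m_0S(m_3)\otimes m_1S(m_2)=P(m)\otimes1,
\]
and $P\ne0$ because $m=\sum P(m_0)m_1$. The left case is symmetric, with
$P(m)=\sum S(m_{-1})m_0$.
\end{proof}

\section{Filtrations with cosemisimple first term}\label{proof}

We keep the notation of Section \ref{layers}.

\begin{pr}\label{cycle}
If $K$ is cosemisimple, the following are equivalent:
{\rm(a)} $A$ is co-Frobenius; {\rm(b)} $R$ is finite dimensional;
{\rm(c)} the filtration is finite.
\end{pr}

\begin{proof}
(a)$\Rightarrow$(b) is Lemma \ref{rank}.

\medbreak
(b)$\Rightarrow$(c). For all large $n$ we have $R(n)=0$, and so $A(n)=0$ by
Lemma \ref{nonzero}.

\medbreak
(c)$\Rightarrow$(a). Let $n$ be the least integer with $A_n=A$. By Lemma
\ref{nonzero}, the left $K$-comodule $A(n)=A/A_{n-1}$ contains a copy of the
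trivial comodule $k$. This copy is a direct summand, since $K$ is cosemisimple.
The composite of the projections
\[
A\longrightarrow A/A_{n-1}\longrightarrow k
\]
is a surjective morphism of left $A$-comodules, that is, a non-zero left
integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{cycle}, applied to the coradical filtration of $H$, shows that
(1), (3) and (4) are equivalent. Now give $\gr H$ the Hopf filtration by
degree, with terms $\bigoplus_{i\le n}H_i/H_{i-1}$. It begins with the
cosemisimple Hopf algebra $H_0$, and it is finite exactly when (4) holds. So
Proposition \ref{cycle}, applied to $\gr H$, gives $(2)\Leftrightarrow(4)$.
\end{proof}

\section{Two applications}\label{appl}

Andruskiewitsch and Natale asked whether an integral must vanish on every
proper term of the coradical filtration; the question is recorded in \cite{ad}.
Under the hypothesis of Theorem \ref{main}, the answer can be read off from
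\eqref{bound}. It could also be deduced from the uniqueness of integrals.

\begin{co}
Let $\lambda$ be a left integral on a Hopf algebra $H$ whose coradical is a
Hopf subalgebra. If $\lambda(H_m)\ne0$, then $H_m=H$.
\end{co}

\begin{proof}
In the proof of Lemma \ref{rank}, take $t\in H_m$. Then
$V\subseteq S(H_m)\subseteq H_m$, so $R(n)=0$ for $n>m$ by \eqref{bound}. By
Lemma \ref{nonzero}, $H_n=H_{n-1}$ for all $n>m$.
\end{proof}

Cosemisimplicity was used only in the step (c)$\Rightarrow$(a). We can dispense
with it by invoking the fundamental theorem of Hopf modules
\cite[Theorem 1.9.4]{mo}, by which a left Hopf module over $K$ is, as a left
comodule, a direct sum of copies of $K$.

\begin{pr}\label{general}
For any Hopf filtration of a Hopf algebra $A$, with $K=A_0$, the following are
equivalent.
\begin{enumerate}
\item[(i)] $A$ is co-Frobenius.
\item[(ii)] $\gr A$ is co-Frobenius.
\item[(iii)] $K$ is co-Frobenius and $R$ is finite dimensional.
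\item[(iv)] $K$ is co-Frobenius and the filtration is finite.
\end{enumerate}
\end{pr}

\begin{proof}
(i)$\Rightarrow$(iii). Lemma \ref{rank} gives $\dim R<\infty$. Let $\lambda$ be
a non-zero left integral, and let $n$ be least with $\lambda(A_n)\ne0$. Then
$\lambda$ induces a non-zero morphism of left $K$-comodules $A(n)\to k$. Its
restriction to one of the copies of $K$ in $A(n)$ is a non-zero left integral
on $K$.

\medbreak
(iii)$\Rightarrow$(iv) follows from Lemma \ref{nonzero}, as before.

\medbreak
(iv)$\Rightarrow$(i). Let $n$ be least with $A_n=A$. Project $A$ onto
$A(n)\ne0$, then onto one of its copies of $K$, and apply a non-zero left
integral on $K$. The result is a non-zero left integral on $A$.

\medbreak
Finally, (ii)$\Leftrightarrow$(iv) is the equivalence
(i)$\Leftrightarrow$(iv) for $\gr A$ filtered by degree.
\end{proof}

The standard filtration of a Hopf algebra with injective antipode is a Hopf
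filtration \cite[Lemma 1.1]{ac}. In that case Proposition \ref{general}
recovers the equivalence of conditions (i), (iii), (iv) and (v) of
\cite[Theorem 2.5]{ac}.

\end{document}
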